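\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hz}{{}_{0}H}
\newcommand{\Sym}{\mathbb{R}^{n\times n}_{\mathrm{sym}}}
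\DeclareMathOperator{\re}{Re}

\title[Traveling waves for N-S-F: an elementary construction]{An elementary construction of traveling waves for the free boundary Navier-Stokes-Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Choi and Tice that small traveling sources of force, stress, and heat generate a locally unique traveling wave in a layer of viscous, incompressible, heat-conducting fluid. The linearized problem is solved one horizontal frequency at a time, using the energy identity, two explicit test functions, and a dimension count. No elliptic regularity theory, adjoint problem, or symbol asymptotics is needed. The proof also removes the smallness hypothesis on the Marangoni coefficient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem formulation}
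This paper concerns a horizontally infinite layer of fluid that rests on a flat solid and has a free upper surface. Let $n\ge2$ and write $x=(x',x_n)\in\R^{n-1}\times\R$. A positive continuous function $\zeta$ on $\R^{n-1}$ determines the sets
\[
\Omega_\zeta=\{x \mid 0<x_n<\zeta(x')\}\quad\text{and}\quad\Sigma_\zeta=\{x\mid x_n=\zeta(x')\},
\]
and the bottom is $\Sigma_0=\{x_n=0\}$. At rest the fluid has depth $b>0$, and at time $t$ it fills $\Omega_{b+\zeta(\cdot,t)}$. Its velocity $v$, pressure $P$, and temperature $\theta$, the last measured relative to that of the bottom, obey
\[
\partial_tv+v\cdot\nabla v+\nabla\cdot(PI-\Gamma(\theta,\DD v))=-\fg e_n+\mathrm f,\qquad \nabla\cdot v=0,\qquad
\partial_t\theta+v\cdot\nabla\theta+\nabla\cdot\Phi(\theta,\nabla\theta)=0.
\]
Here $\DD v=\nabla v+(\nabla v)^t$, the constant $\fg>0$ is the strength of gravity, and $\mathrm f$ is an applied force. The free surface moves with the fluid. It is subject to a constant pressure $P_{ext}$, an applied stress $\mathrm t$, a heat source $\mathrm h$, and surface tension with coefficient $\sigma(\theta)$. On the bottom, $v$ and $\theta$ vanish.

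The viscous stress $\Gamma:\R\times\Sym\to\Sym$, the heat flux $\Phi:\R\times\R^n\to\R^n$, and the coefficient $\sigma:\R\to(0,\infty)$ are smooth. Of the remaining constitutive assumptions of \cite{CT} we need only
\begin{equation}\label{constitutive}
\Gamma(0,0)=0,\quad \Phi(0,0)=0,\quad D\Gamma(0,0)(r,M)=\mu M,\quad D\Phi(0,0)(r,z)=-\kappa z,
\end{equation}
where $\mu,\kappa>0$.

\subsection{Traveling waves}
Suppose that the sources are steady in the frame that moves with velocity $\gamma e_1$, where $\gamma\ne0$. A traveling wave is a solution that is steady in this frame as well. Let $\eta$, $w$, $\phi$, and $q$ be the profiles of $\zeta$, $v$, $\theta$, and $P-P_{ext}+\fg(x_n-b-\zeta)$. They satisfy
\begin{equation}\label{euler}
\begin{cases}
(w-\gamma e_1)\cdot\nabla w+\nabla\cdot(qI-\Gamma(\phi,\DD w))+\fg(\nabla'\eta,0)=\mathrm f&\text{in }\Omega_{b+\eta}\\
\nabla\cdot w=0&\text{in }\Omega_{b+\eta}\\
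(w-\gamma e_1)\cdot\nabla\phi+\nabla\cdot\Phi(\phi,\nabla\phi)=0&\text{in }\Omega_{b+\eta}\\
(qI-\Gamma(\phi,\DD w))\nu+\sigma(\phi)\cH(\eta)\nu+\nabla_\Sigma[\sigma(\phi)]=-\mathrm t\nu&\text{on }\Sigma_{b+\eta}\\
w\cdot\cN+\gamma\partial_1\eta=0&\text{on }\Sigma_{b+\eta}\\
-\Phi(\phi,\nabla\phi)\cdot\nu=\mathrm h&\text{on }\Sigma_{b+\eta}\\
w=0,\quad\phi=0&\text{on }\Sigma_0,
\end{cases}
\end{equation}
where $\cN=(-\nabla'\eta,1)$, $\nu=\cN/\abs{\cN}$, $\cH(\eta)=\nabla'\cdot(\nabla'\eta/\abs{\cN})$, and $\nabla_\Sigma=(I-\nu\otimes\nu)\nabla$. The Marangoni stress is the term $\nabla_\Sigma[\sigma(\phi)]$.

Inviscid traveling waves have a long history, for which we refer to the survey \cite{Survey}. The viscous theory began with Leoni and Tice \cite{LT}, who treated the isothermal case of \eqref{euler} and introduced the function spaces used below. Their result has been extended to several layers \cite{ST1}, to inclined and periodic layers \cite{KT1}, to Navier slip \cite{KT2}, to vanishing speed \cite{ST2}, and to compressible fluids \cite{ST3}. Large periodic waves are constructed in \cite{BN}, and roll waves in \cite{AW}. The system \eqref{euler} itself was studied by Choi and Tice \cite{CT}, who proved small data well-posedness under a condition of the form
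\begin{equation}\label{marangoni}
c(n,b)\,\abs{\sigma'(0)}^2<\mu\kappa.
\end{equation}
We know of no other proof of their theorem. Our purpose is to give an elementary one, which quotes no result from any of these papers and does not require \eqref{marangoni}.

\subsection{Reformulation in a fixed coordinate system}
Let $\Omega=\Omega_b$. When $\eta>-b$, the map $\fF_\eta(x)=(x',x_n(1+\eta(x')/b))$ carries $\overline\Omega$ onto $\overline{\Omega_{b+\eta}}$, and $\fF_\eta^{-1}(y)=(y',by_n/(b+\eta(y')))$. Put
\[
J=1+\frac\eta b,\qquad \cA=(\nabla\fF_\eta)^{-t}=\begin{pmatrix}I&-x_n\nabla'\eta/(bJ)\\0&1/J\end{pmatrix},\qquad \nabla_\cA=\cA\nabla,
\]
and define $\DD_\cA$ and $\nabla_\Sigma^\cA$ by replacing $\nabla$ with $\nabla_\cA$ in $\DD$ and $\nabla_\Sigma$. As in \cite{CT}, we split the sources as
\begin{equation}\label{sources}
\mathrm f(x)=\mathfrak f(x)+f(x'),\qquad \mathrm t(x)=\mathcal T(x)+T(x'),\qquad \mathrm h(x)=\mathfrak H(x)+H(x').
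\end{equation}
Functions of $x'$ will always be regarded as functions of $x$ that are constant in $x_n$. In terms of $(u,\psi,p)=(w,\phi,q)\circ\fF_\eta$, the system \eqref{euler} reads
\begin{equation}\label{flat}
\begin{cases}
(u-\gamma e_1)\cdot\nabla_\cA u+\nabla_\cA\cdot(pI-\Gamma(\psi,\DD_\cA u))+\fg(\nabla'\eta,0)=\mathfrak f\circ\fF_\eta+f&\text{in }\Omega\\
J\nabla_\cA\cdot u=0&\text{in }\Omega\\
(u-\gamma e_1)\cdot\nabla_\cA\psi+\nabla_\cA\cdot\Phi(\psi,\nabla_\cA\psi)=0&\text{in }\Omega\\
(pI-\Gamma(\psi,\DD_\cA u))\cN+\sigma(\psi)\cH(\eta)\cN+\abs{\cN}\nabla^\cA_\Sigma[\sigma(\psi)]=-(\mathcal T\circ\fF_\eta+T)\cN&\text{on }\Sigma_b\\
u\cdot\cN+\gamma\partial_1\eta=0&\text{on }\Sigma_b\\
-\Phi(\psi,\nabla_\cA\psi)\cdot\nu=\mathfrak H\circ\fF_\eta+H&\text{on }\Sigma_b\\
u=0,\quad\psi=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}

\subsection{Main theorems}
From now on $s\ge1+\lfloor n/2\rfloor$ is a fixed integer. A hat denotes the unitary Fourier transform in $x'$, normalized so that $\nabla'$ becomes $i\xi$, and we set
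\[
\lambda=(1+\abs\xi^2)^{1/2},\qquad \omega(\xi)=\frac{\xi_1^2}{\abs\xi^2}+\abs\xi^2\lambda^{2s+3},\qquad [a]_{\dot H^{-1}}^2=\int_{\R^{n-1}}\frac{\abs{\hat a}^2}{\abs\xi^2}\,d\xi.
\]
The space $X^{s+5/2}$ consists of the real tempered distributions $\eta$ on $\R^{n-1}$ with $\hat\eta\in L^1_{loc}$ and
\begin{equation}\label{Xnorm}
\norm\eta_{X^{s+5/2}}^2=\int_{\R^{n-1}}\omega\abs{\hat\eta}^2\,d\xi=[\partial_1\eta]_{\dot H^{-1}}^2+\norm{\nabla'\eta}_{H^{s+3/2}}^2<\infty.
\end{equation}
This is the space of \cite{LT,CT}, with an equivalent norm. Writing $\Hz^j$ for the $H^j$ functions that vanish on $\Sigma_0$, we seek $U=(u,\psi,p,\eta)$ in
\[
\cX^s=\Hz^{s+2}(\Omega;\R^n)\times\Hz^{s+2}(\Omega)\times H^{s+1}(\Omega)\times X^{s+5/2}.
\]
The data $d=(\mathfrak f,f,\mathcal T,T,\mathfrak H,H)$ belong to
\begin{multline*}
\cD^s=H^{s+1}(\R^n;\R^n)\times H^s(\R^{n-1};\R^n)\times H^{s+2}(\R^n;\Sym)\\
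\times H^{s+1/2}(\R^{n-1};\Sym)\times H^{s+2}(\R^n)\times H^{s+1/2}(\R^{n-1}).
\end{multline*}
Finally, $C_b^j$ denotes the functions with bounded continuous derivatives up to order $j$, and $C_0^j$ those for which these derivatives also vanish at infinity.

The first theorem concerns the flattened problem.

\begin{theorem}\label{main}
Let $n\ge2$ and $s\ge1+\lfloor n/2\rfloor$ be integers, and assume \eqref{constitutive}, with $\mu,\kappa>0$ and $\sigma'(0)\in\R$ arbitrary. There are an open set $\cU^s\subseteq(\R\setminus\{0\})\times\cD^s$ and an open ball $\cO^s\subseteq\cX^s$ centered at $0$ with the following properties.
\begin{enumerate}
\item Every $(u,\psi,p,\eta)\in\cO^s$ satisfies
\[
u,\psi\in C_0^{s+1-\lfloor n/2\rfloor}(\overline\Omega),\quad p\in C_0^{s-\lfloor n/2\rfloor}(\overline\Omega),\quad \eta\in C_0^{s+2-\lfloor n/2\rfloor}(\R^{n-1}),\quad\max\abs\eta<b/2,
\]
and $\fF_\eta:\overline\Omega\to\overline{\Omega_{b+\eta}}$ is a bi-Lipschitz $C^{s+2-\lfloor n/2\rfloor}$ diffeomorphism.
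\item The set $\cU^s$ contains $(\R\setminus\{0\})\times\{0\}$.
\item For every $(\gamma,d)\in\cU^s$, the system \eqref{flat} has exactly one classical solution $U\in\cO^s$.
\item The solution map $\cU^s\ni(\gamma,d)\mapsto U\in\cO^s$ is $C^1$ and locally Lipschitz.
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{CT} without the hypothesis \eqref{marangoni}. Two points in the comparison need comment.

First, the smoothness of $\fF_\eta$ is printed in \cite{CT} as $C^{3+\lfloor s-n/2\rfloor}$. For odd $n$ this is our exponent. For even $n$ it is larger by one, and it cannot hold on any neighborhood of $0$. Indeed, such a neighborhood contains points $(0,0,0,\eta)$ with $\eta\in H^{s+5/2}(\R^{n-1})\setminus C^{s+3-n/2}$, because the endpoint Sobolev embedding fails, and $\fF_\eta$ is no smoother than $\eta$. Item (1) therefore has the best possible exponent.

Second, item (3) asserts uniqueness in a single set $\cO^s$ for all speeds. The implicit function theorem gives uniqueness only in a neighborhood that depends on $\gamma$, and in \cite{CT} the set $\cO^s$ is the union of these neighborhoods. Uniqueness in a common set needs a further argument, which we supply in Section \ref{sec:unique}.

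The second theorem returns to the original coordinates, and corresponds to Theorem 1.2 of \cite{CT}.

\begin{theorem}\label{main2}
Let $(\gamma,d)\in\cU^s$, let $U=(u,\psi,p,\eta)\in\cO^s$ be the solution from Theorem \ref{main}, and put $(w,\phi,q)=(u,\psi,p)\circ\fF_\eta^{-1}$. Then
\[
w,\phi\in(\Hz^{s+2}\cap C_b^{s+1-\lfloor n/2\rfloor})(\Omega_{b+\eta}),\qquad q\in(H^{s+1}\cap C_b^{s-\lfloor n/2\rfloor})(\Omega_{b+\eta}),
\]
and $(w,\phi,q,\eta)$ is a classical solution of \eqref{euler} with the sources \eqref{sources}. Moreover, there are $C,R>0$ such that if $(\gamma^*,d^*)\in\cU^s$ and $\abs{\gamma-\gamma^*}+\norm{d-d^*}_{\cD^s}<R$, then the corresponding solution $U^*$ satisfies $\norm{U-U^*}_{\cX^s}\le C(\abs{\gamma-\gamma^*}+\norm{d-d^*}_{\cD^s})$.
\end{theorem}

\subsection{Proof techniques and challenges}
Following \cite{LT,CT}, we apply the implicit function theorem at $U=0$. The linearization of \eqref{flat}, with general right sides, is
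\begin{equation}\label{linear}
\begin{cases}
-\gamma\partial_1u+\nabla\cdot(pI-\mu\DD u)+\fg(\nabla'\eta,0)=f&\text{in }\Omega\\
\nabla\cdot u=g&\text{in }\Omega\\
-\gamma\partial_1\psi-\kappa\Delta\psi=l&\text{in }\Omega\\
(pI-\mu\DD u)e_n+(\sigma'(0)\nabla'\psi,\sigma(0)\Delta'\eta)=k&\text{on }\Sigma_b\\
u_n+\gamma\partial_1\eta=h&\text{on }\Sigma_b\\
\kappa\partial_n\psi=m&\text{on }\Sigma_b\\
u=0,\quad\psi=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}
We abbreviate this as $\Upsilon_\gamma U=(f,g,l,k,h,m)$. The target space $\cY^s$ consists of the tuples in
\[
H^s(\Omega;\R^n)\times H^{s+1}(\Omega)\times H^s(\Omega)\times H^{s+1/2}(\Sigma_b;\R^n)\times H^{s+3/2}(\Sigma_b)\times H^{s+1/2}(\Sigma_b)
\]
for which $[h-\int_0^bg\,dx_n]_{\dot H^{-1}}$ is finite. It is a Hilbert space when this seminorm is included in the norm.

The main difficulty is to invert $\Upsilon_\gamma$. In \cite{LT,CT} this is done by solving a Stokes problem without $\eta$, describing the range of an overdetermined problem through its adjoint, and deriving from this a pseudodifferential equation for $\eta$. The symbols in that equation must then be estimated at low and high frequency, which in \cite{CT} involves operator-valued multipliers and computer algebra. We replace all of this with three observations.
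\begin{enumerate}
\item The system \eqref{linear} is triangular, since $\psi$ is determined by $l$ and $m$ alone. The Marangoni term is thus a known source, and \eqref{marangoni} plays no role.
\item At a fixed frequency $\xi$, the free surface is a single complex number, and the term in the energy identity that is quadratic in it is purely imaginary. The energy therefore controls $u$, while two explicit test functions control $\eta$ and $p$, with the correct weights for all $\xi$ at once.
\item At a fixed frequency, solving \eqref{linear} amounts to solving $n+2$ linear equations in $n+2$ unknowns, so the estimate itself implies existence.
\end{enumerate}
In the nonlinear analysis, the left sides of \eqref{flat} are all handled by one lemma on superposition operators in Sobolev spaces of integer order.

Several ingredients have precedents. Combining the energy identity with solenoidal test fields is an idea from the work of Stevenson and Tice \cite{ST1,ST2,ST3}, whose estimates are the closest to ours; it also enters the symbol bound in Section 6.3 of \cite{CT}. The ODE form of the Stokes system appears in \cite{LT} and in Section 5 of \cite{CT}, where its solvability is deduced from the PDE theory. We argue in the opposite direction and keep $\eta$ among the unknowns. Lemma \ref{super} is a variant of Moser's composition estimate \cite{Moser}. Lemmas \ref{embed}, \ref{mult}, and \ref{comp} and the identity \eqref{flux} have counterparts in \cite{LT}; for Lemma \ref{comp} see also \cite{IKT}. Lemma \ref{liouville} adapts the balance of power and dissipation from \cite{LT}.

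We close the introduction with our conventions and the results that we quote. The constants implicit in $\lesssim$ may depend on $n,s,b,\fg,\Gamma,\Phi,\sigma$. In Sections \ref{sec:ode} and \ref{sec:linear} they may also depend on $\gamma$, but never on $\xi$. Besides the implicit function theorem, we use the textbook Sobolev theory of the slab $\Omega$ (see \cite{AF}): the embedding and trace theorems, an extension operator to $\R^n$ that is bounded in both $H^j$ and $L^\infty$, and the product estimate
\begin{equation}\label{product}
\norm{av}_{H^j(\Omega)}\lesssim\norm a_{H^s(\Omega)}\norm v_{H^j(\Omega)}\qquad(0\le j\le s),
\end{equation}
which holds because $s>n/2$. We also use the Gagliardo-Nirenberg inequality \cite[Lecture II]{Nirenberg}: if $a\in L^\infty(\R^N)$ and $\nabla^\ell a\in L^2(\R^N)$, then
\begin{equation}\label{GN}
\norm{\nabla^ja}_{L^{2\ell/j}}\le C(N,\ell)\norm a_{L^\infty}^{1-j/\ell}\norm{\nabla^\ell a}_{L^2}^{j/\ell}\qquad(1\le j\le\ell).
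\end{equation}

\section{Solvability at a Fixed Frequency via ODE Theory}\label{sec:ode}

In this section $\gamma\neq0$ and $\xi\in\R^{n-1}\setminus\{0\}$ are fixed, and all functions are complex-valued functions of $x_n\in(0,b)$. The symbol $\nabla$ stands for $(i\xi,\partial_n)$, and $\DD$ and $\Delta$ are interpreted accordingly. Dot products are bilinear and integrals are over $(0,b)$. We use the norms
\[
\norm v_j^2=\sum_{r=0}^j\lambda^{2(j-r)}\int\abs{\partial_n^rv}^2.
\]
The Fourier transform of \eqref{linear} is the following problem for functions $u,\psi,p$ and a number $\eta\in\CC$:
\begin{equation}\label{ode}
\begin{cases}
-i\gamma\xi_1u+\nabla\cdot(pI-\mu\DD u)+\fg(i\xi\eta,0)=f&\text{in }(0,b)\\
\nabla\cdot u=g,\qquad -i\gamma\xi_1\psi-\kappa\Delta\psi=l&\text{in }(0,b)\\
(pI-\mu\DD u)e_n+(\sigma'(0)i\xi\psi,-\sigma(0)\abs\xi^2\eta)=k&\text{at }x_n=b\\
u_n+i\gamma\xi_1\eta=h,\qquad\kappa\partial_n\psi=m&\text{at }x_n=b\\
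u=0,\qquad\psi=0&\text{at }x_n=0.
\end{cases}
\end{equation}

\subsection{Korn's inequality and two test functions}
If $v\in H^1(0,b)$ and $v(0)=0$, then $\abs{v(b)}^2\le2\norm v_0\norm{\partial_nv}_0$ and $\norm v_0\le b\norm{\partial_nv}_0$. Hence
\begin{equation}\label{trace}
\lambda^{1/2}\abs{v(b)}\le\norm v_1\lesssim\norm{\nabla v}_0.
\end{equation}
Let $\cV=\{v\in H^1((0,b);\CC^n)\mid v(0)=0\}$.

\begin{lemma}\label{tools}
The following hold.
\begin{enumerate}
\item Every $v\in\cV$ satisfies $\norm v_1\lesssim\norm{\DD v}_0$.
\item There is $v\in\cV$ with $\nabla\cdot v=0$, $v_n(b)=\abs\xi$, and $\norm v_1\lesssim\lambda^{3/2}$.
\item For each $p\in L^2(0,b)$ there is $v\in\cV$ with $\nabla\cdot v=p$ and $\norm v_1\lesssim\norm p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\alpha=\norm{\DD v}_0$ and $\beta=\norm{\nabla v}_0$. The blocks of $\DD v$ are $i(\xi\otimes v'+v'\otimes\xi)$, $\partial_nv'+i\xi v_n$, and $2\partial_nv_n$, and the first has squared norm $2\abs\xi^2\abs{v'}^2+2\abs{\xi\cdot v'}^2$. Thus the first three terms on the right side of
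\[
\beta^2=\abs\xi^2\norm{v'}_0^2+\norm{\partial_nv_n}_0^2+\norm{\partial_nv'+i\xi v_n}_0^2-2\re\int\partial_nv'\cdot\overline{i\xi v_n}
\]
are $\lesssim\alpha^2$. Integration by parts bounds the last integral by $\abs\xi\abs{v(b)}^2+\abs\xi\norm{v'}_0\norm{\partial_nv_n}_0$, and
\[
\abs\xi\abs{v(b)}^2\le2\abs\xi\norm{v'}_0\norm{\partial_nv'}_0+2\abs\xi\norm{v_n}_0\norm{\partial_nv_n}_0\lesssim\alpha\beta.
\]
So $\beta^2\lesssim\alpha^2+\alpha\beta$, whence $\beta\lesssim\alpha$. Now use \eqref{trace}.

(2) The function $\varphi=(x_n/b)^2e^{\lambda(x_n-b)}$ satisfies $\varphi(0)=\partial_n\varphi(0)=0$, $\varphi(b)=1$, and $\norm\varphi_2\lesssim\lambda^{3/2}$. Take $v=(i\xi\abs\xi^{-1}\partial_n\varphi,\abs\xi\varphi)$.

(3) The function $Ka(x_n)=\int_0^{x_n}e^{-\abs\xi(x_n-\tau)}a(\tau)\,d\tau$ vanishes at $0$ and solves $(\partial_n+\abs\xi)Ka=a$. Young's inequality gives $\norm{Ka}_0\le\min\{b,\abs\xi^{-1}\}\norm a_0$, and so $\norm{Ka}_1\lesssim\norm a_0$. Put $y=Kp$, $z=Ky$, and $v=(-i\xi z,y+\abs\xi z)$. Then
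\[
\nabla\cdot v=\partial_ny+\abs\xi(\partial_n+\abs\xi)z=(\partial_n+\abs\xi)y=p,
\]
and $\norm v_1\lesssim\norm y_1+\lambda\norm z_1\lesssim\norm y_1\lesssim\norm p_0$.
\end{proof}

\subsection{The boundary value problem}
\begin{proposition}\label{fiber}
Let $f,l\in H^s(0,b)$, $g\in H^{s+1}(0,b)$, $k\in\CC^n$, and $h,m\in\CC$. Then \eqref{ode} has a unique solution $(u,\psi,p,\eta)\in H^{s+2}\times H^{s+2}\times H^{s+1}\times\CC$. It depends continuously on $\xi\ne0$ and the data, and
\begin{equation}\label{estimate}
\norm u_{s+2}+\norm\psi_{s+2}+\norm p_{s+1}+\omega(\xi)^{1/2}\abs\eta\lesssim M,
\end{equation}
where
\[
M=\norm f_s+\norm g_{s+1}+\norm l_s+\lambda^{s+1/2}(\abs k+\abs m)+\lambda^{s+3/2}\abs h+\abs\xi^{-1}\Big\lvert h-\int g\Big\rvert.
\]
\end{proposition}

\begin{proof}
We first prove \eqref{estimate} for an arbitrary solution. With $D=\lambda^{-s-1}M$ we have
\begin{equation}\label{lowdata}
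\lambda^{-1}(\norm f_0+\norm l_0)+\norm g_0+\lambda^{-1/2}(\abs k+\abs m)+\lambda^{1/2}\abs h+\abs\xi^{-1}\Big\lvert h-\int g\Big\rvert\lesssim D.
\end{equation}
To bound the last term, use $\lambda\le\sqrt2$ if $\abs\xi\le1$, and note that the term is $\lesssim\abs h+\norm g_0$ if $\abs\xi>1$.

\emph{Step 1: The temperature.} Multiply the equation for $\psi$ by $\overline\psi$, integrate, and take real parts. By \eqref{trace} and \eqref{lowdata},
\[
\norm\psi_1^2\lesssim\kappa\norm{\nabla\psi}_0^2=\re\Big(\int l\overline\psi+m\overline{\psi(b)}\Big)\lesssim D\norm\psi_1,
\]
so $\norm\psi_1\lesssim D$. By \eqref{trace} and \eqref{lowdata} again, the functional
\[
L(v)=\int f\cdot\overline v-\big(k-\sigma'(0)(i\xi\psi(b),0)\big)\cdot\overline{v(b)}
\]
satisfies $\abs{L(v)}\lesssim D\norm v_1$ for $v\in\cV$.

\emph{Step 2: The free surface and the pressure.} Multiplying the first equation of \eqref{ode} by $\overline v$, where $v\in\cV$, and integrating by parts gives
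\begin{equation}\label{weak}
\int\Big(\frac\mu2\DD u:\overline{\DD v}-i\gamma\xi_1u\cdot\overline v\Big)-\int p\,\overline{\nabla\cdot v}+\eta\,\overline{\Lambda(v)}=L(v),
\end{equation}
where
\begin{equation}\label{Lambda}
\Lambda(v)=\sigma(0)\abs\xi^2v_n(b)-\fg\int i\xi\cdot v'=(\fg+\sigma(0)\abs\xi^2)v_n(b)-\fg\int\nabla\cdot v.
\end{equation}
In particular,
\begin{equation}\label{infsup}
\Big\lvert\eta\,\overline{\Lambda(v)}-\int p\,\overline{\nabla\cdot v}\Big\rvert\lesssim(\norm u_1+D)\norm v_1.
\end{equation}
The test function of Lemma \ref{tools}(2) has $\Lambda(v)=(\fg+\sigma(0)\abs\xi^2)\abs\xi\gtrsim\lambda^2\abs\xi$, so \eqref{infsup} gives $\abs\xi\lambda^{1/2}\abs\eta\lesssim\norm u_1+D$. Next, the first formula in \eqref{Lambda} and \eqref{trace} show that $\abs{\Lambda(v)}\lesssim\abs\xi\lambda^{1/2}\norm v_1$ for all $v\in\cV$. The term with $\eta$ in \eqref{infsup} is therefore bounded by the right side, and the test function of Lemma \ref{tools}(3) bounds $p$. Altogether,
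\begin{equation}\label{etap}
\abs\xi\lambda^{1/2}\abs\eta+\norm p_0\lesssim\norm u_1+D.
\end{equation}

\emph{Step 3: The velocity.} Since $u_n(b)=h-i\gamma\xi_1\eta$ and $\nabla\cdot u=g$,
\[
\Lambda(u)=\fg\Big(h-\int g\Big)+\sigma(0)\abs\xi^2h-i\gamma\xi_1(\fg+\sigma(0)\abs\xi^2)\eta.
\]
By \eqref{lowdata}, the first two terms have modulus $\lesssim\abs\xi\lambda^{1/2}D$. The third contributes a purely imaginary number to $\eta\overline{\Lambda(u)}$. Take $v=u$ in \eqref{weak}, take real parts, and use Lemma \ref{tools}(1) and \eqref{etap}:
\[
\norm u_1^2\lesssim D\big(\norm u_1+\norm p_0+\abs\xi\lambda^{1/2}\abs\eta\big)\lesssim D(\norm u_1+D).
\]
Thus $\norm u_1\lesssim D$. In terms of
\[
E_j=\norm u_{j+1}+\norm\psi_{j+1}+\norm p_j+\abs\xi\lambda^{j+1/2}\abs\eta,
\]
we have shown that $E_0\lesssim D$.

\emph{Step 4: Higher derivatives.} The differential equations in \eqref{ode} are equivalent to
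\begin{equation}\label{normal}
\begin{aligned}
\partial_nu_n&=g-i\xi\cdot u',\\
\mu\partial_n^2u'&=(\mu\abs\xi^2-i\gamma\xi_1)u'+i\xi(p+\fg\eta-\mu g)-f',\\
\partial_np&=(i\gamma\xi_1-\mu\abs\xi^2)u_n-\mu i\xi\cdot\partial_nu'+2\mu\partial_ng+f_n,\\
\kappa\partial_n^2\psi&=(\kappa\abs\xi^2-i\gamma\xi_1)\psi-l.
\end{aligned}
\end{equation}
Let $0\le j\le s$. Estimate the first right side in $\norm\cdot_{j+1}$ and the others in $\norm\cdot_j$. Since $\norm v_{r+1}\le\lambda\norm v_r+\norm{\partial_n^{r+1}v}_0$ for every $r$, we obtain
\[
E_{j+1}\lesssim\lambda E_j+\norm f_j+\norm g_{j+1}+\norm l_j\lesssim\lambda E_j+\lambda^{j+1}D.
\]
By induction, $E_{s+1}\lesssim\lambda^{s+1}D=M$. Finally, integrating the first line of \eqref{normal} gives
\[
i\gamma\xi_1\eta=h-u_n(b)=h-\int g+i\xi\cdot\int u'.
\]
As $\gamma\ne0$, it follows that $\abs{\xi_1}\abs\xi^{-1}\abs\eta\lesssim M$. This proves \eqref{estimate}, and with it uniqueness.

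\emph{Step 5: Existence.} For given $\eta$, \eqref{normal} is a first order linear system with constant coefficients for $(u,\psi,p,\partial_nu',\partial_n\psi)$. Hence each choice of
\[
a=(\partial_nu'(0),\partial_n\psi(0),p(0),\eta)\in\CC^{n+2}
\]
determines exactly one solution with $u(0)=0$ and $\psi(0)=0$. By Duhamel's formula and \eqref{normal}, this solution lies in $H^{s+2}\times H^{s+2}\times H^{s+1}$, is linear in $(a,f,g,l)$, and is continuous in $(\xi,a,f,g,l)$. The $n+2$ scalar conditions at $x_n=b$ then take the form $B(\xi)a=c$. Here $B$ is a continuous square matrix, while $c$ is continuous in $\xi$ and the data, and vanishes when the data do. By uniqueness $B(\xi)$ is injective. It is therefore invertible, and $a=B(\xi)^{-1}c$ gives the solution and its continuity.
\end{proof}

\section{Solvability of the Linearized Problem}\label{sec:linear}

We return to functions on $\Omega$. First we record the one property of $X^{s+5/2}$ that is not visible in \eqref{Xnorm}.

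\begin{lemma}\label{embed}
We have $L^2(\omega\,d\xi)\subseteq L^1(\R^{n-1})$. The space $X^{s+5/2}$ is a Hilbert space, and it embeds continuously in $C_0^{s+2-\lfloor n/2\rfloor}(\R^{n-1})$.
\end{lemma}

\begin{proof}
Let $j=s+2-\lfloor n/2\rfloor$. The function $\lambda^{2j}/\omega$ is integrable on $\{\abs\xi>1\}$ because $2s+5-2j>n-1$. It is also integrable on $\{\abs\xi\le1\}$, since $\omega\ge1$ if $n=2$, while for $n\ge3$
\[
\omega(\xi)\ge\frac{\xi_1^2+\abs\xi^4}{\abs\xi^2}\ge\frac{(\xi_1^2)^{1/4}(\abs\xi^4)^{3/4}}{\abs\xi^2}=\abs{\xi_1}^{1/2}\abs\xi\ge\abs{\xi_1}^{3/4}\abs{\xi_2}^{3/4}.
\]
By the Cauchy-Schwarz inequality, $\norm{\lambda^ja}_{L^1}\lesssim\norm a_{L^2(\omega\,d\xi)}$. Thus the Fourier transform identifies $X^{s+5/2}$ with the closed real subspace of $L^2(\omega\,d\xi)$ on which $a(-\xi)=\overline{a(\xi)}$, and the Riemann-Lebesgue lemma gives the embedding.
\end{proof}

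\begin{theorem}\label{iso}
For every $\gamma\ne0$, the map $\Upsilon_\gamma:\cX^s\to\cY^s$ is an isomorphism.
\end{theorem}

\begin{proof}
Boundedness follows from the trace theorem, \eqref{Xnorm}, and the identity
\begin{equation}\label{linflux}
h-\int_0^bg\,dx_n=\gamma\partial_1\eta-\nabla'\cdot\int_0^bu'\,dx_n.
\end{equation}
If $\Upsilon_\gamma U=0$, then $\hat U(\xi)$ solves \eqref{ode} with zero data for almost every $\xi$, so $U=0$.

Now take an element of $\cY^s$ and, for almost every $\xi$, solve \eqref{ode} with its Fourier transform as data. The solution is measurable in $\xi$ by the continuity in Proposition \ref{fiber}. By Plancherel's theorem, $\norm v_{H^j(\Omega)}^2$ is comparable to $\int\norm{\hat v(\xi,\cdot)}_j^2\,d\xi$, and $\int M^2\,d\xi$ is comparable to the square of the $\cY^s$ norm of the data. Square \eqref{estimate}, integrate in $\xi$, and invert the Fourier transform, using Lemma \ref{embed} for $\eta$. This produces a solution of \eqref{linear} whose $\cX^s$ norm is bounded by a multiple of the norm of the data. Since \eqref{linear} has real coefficients, its real part is the required preimage.
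\end{proof}

\section{Nonlinear Analysis}

Let $\cB$ be the open convex set of $U\in\cX^s$ with $\norm\eta_{L^\infty}<b/2$, and put
\[
\abs U_*=\norm u_{C_b^2}+\norm\psi_{C_b^2}+\norm p_{C_b^1}+\norm\eta_{C_b^2}.
\]
Since $s\ge(n+1)/2$, the Sobolev embedding and Lemma \ref{embed} show that every derivative occurring in $\abs U_*$ has $C^{0,1/4}$ norm $\lesssim\norm U_{\cX^s}$. In particular, solutions of \eqref{flat} in $\cB$ are classical. We write the first six equations of \eqref{flat} as
\begin{equation}\label{abstract}
\Xi(\gamma,U)=\cS(d,\eta),
\end{equation}
where $\Xi$ lists the left sides and $\cS$ the right sides.

\subsection{Differentiability of \texorpdfstring{$\Xi$}{Xi}}
Fix $t\in\{s,s+1,s+2\}$, and let $Z=(X^{s+5/2})^{N_1}\times H^t(\Omega)^{N_2}$. We view $W=(\zeta,z)\in Z$ as a bounded function on $\Omega$.

\begin{lemma}\label{super}
Let $G$ be smooth on $[0,b]\times\R^{N_1}\times\R^{N_2}$ with $G(x_n,\zeta,0)=0$, and let $DG$ denote its derivative in $(\zeta,z)$. Then $W\mapsto G(x_n,W)$ is a $C^1$ map from $Z$ to $H^t(\Omega)$, and on each bounded subset of $Z$
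\begin{equation}\label{tame}
\norm{G(x_n,W)-DG(x_n,0)W}_{H^t}\le C\norm W_{L^\infty}\norm W_Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ range over a bounded set, and allow constants to depend on this set and on $G$. Applying \eqref{GN} to $\zeta$ on $\R^{n-1}$ and to an extension of $z$ on $\R^n$, we find that $\norm{\nabla^jW}_{L^{2\ell/j}(\Omega)}\lesssim\norm W_{L^\infty}^{1-j/\ell}\norm W_Z^{j/\ell}$ for $1\le j\le\ell\le t$. By the chain rule, a derivative of $G(x_n,W)$ of order at most $t$ is a sum of terms
\begin{equation}\label{terms}
(\partial_{x_n}^aD^rG)(x_n,W)[\partial^{\alpha_1}W,\dots,\partial^{\alpha_r}W],\qquad \alpha_i\ne0,\quad\ell=\sum\abs{\alpha_i}\le t.
\end{equation}
If $r\ge1$, the coefficient is bounded, and H\"older's inequality with the exponents $2\ell/\abs{\alpha_i}$ bounds the $L^2$ norm of \eqref{terms} by a multiple of $\norm W_{L^\infty}^{r-1}\norm W_Z$. If $r=0$, the term is pointwise $O(\abs z)$. Hence
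\begin{equation}\label{bounded}
\norm{G(x_n,W)}_{H^t}\lesssim\norm W_Z.
\end{equation}
If moreover $DG(x_n,0)=0$, then the terms with $r=0$ are $O(\abs W\abs z)$ and the coefficients with $r=1$ are $O(\abs W)$, so every term is $\lesssim\norm W_{L^\infty}\norm W_Z$ in $L^2$. Applying this to $G(x_n,W)-DG(x_n,0)W$, which also vanishes when $z=0$, gives \eqref{tame}.

The expressions $DG(x_n,W)V_1$ and $D^2G(x_n,W)[V_1,V_2]$ are smooth in $(x_n,W,V_1,V_2)$, and they vanish when the $z$ components of $W,V_1,V_2$ all vanish. So \eqref{bounded} applies to them, with $Z^3$ in place of $Z$. By homogeneity in $V_1$ and $V_2$,
\[
\norm{DG(x_n,W)V_1}_{H^t}\lesssim\norm{V_1}_Z,\qquad\norm{D^2G(x_n,W)[V_1,V_2]}_{H^t}\lesssim\norm{V_1}_Z\norm{V_2}_Z.
\]
Taylor's formula with integral remainder now shows that the map has the Fr\'echet derivative $V_1\mapsto DG(x_n,W)V_1$, and that this derivative is Lipschitz in $W$ on bounded sets.
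\end{proof}

To apply the lemma to boundary terms, we extend them into $\Omega$. Define $\mathcal Ea$ by $\widehat{\mathcal Ea}=e^{-(b-x_n)\abs\xi}\hat a$, so that $\mathcal Ea=a$ on $\Sigma_b$. Since $\norm{e^{-(b-x_n)\abs\xi}}_j\lesssim\lambda^{j-1/2}$, the map $\mathcal E:H^{j-1/2}(\R^{n-1})\to H^j(\Omega)$ is bounded. It is convolution with the Poisson kernel, so $\norm{\mathcal Ea}_{L^\infty}\le\norm a_{L^\infty}$.

\begin{proposition}\label{Xi}
The map $\Xi:\R\times\cB\to\cY^s$ is $C^1$, and on each bounded subset of $\R\times\cB$
\begin{equation}\label{remainder}
\norm{\Xi(\gamma,U)-\Upsilon_\gamma U}_{\cY^s}\le C\abs U_*\norm U_{\cX^s}.
\end{equation}
In particular, $\Xi(\gamma,0)=0$ and $D_U\Xi(\gamma,0)=\Upsilon_\gamma$.
\end{proposition}

\begin{proof}
Write $\Xi(\gamma,U)=(f,g,l,k,h,m)$. We may replace $1/J$ with a smooth function of $\eta\in\R$ that agrees with it for $\abs\eta\le b/2$. After the derivatives are expanded, each component has the form $G_0(x_n,\eta,z)+\gamma G_1(x_n,\eta,z)$, or is the trace on $\Sigma_b$ of such a function. Here $G_0,G_1$ are smooth and $z\in H^t(\Omega)$ is as follows:
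\[
\begin{array}{c|c|l}
\text{component}&t&z\\\hline
f,\ l&s&u,\ \nabla u,\ \nabla^2u,\ \psi,\ \nabla\psi,\ \nabla^2\psi,\ \nabla p,\ \nabla'\eta,\ (\nabla')^2\eta\\
g&s+1&\nabla u,\ \nabla'\eta\\
k,\ m&s+1&\nabla u,\ \psi,\ \nabla\psi,\ p,\ \nabla'\eta,\ \mathcal E(\nabla')^2\eta\\
h&s+2&u,\ \mathcal E\nabla'\eta
\end{array}
\]
In each row, $U\mapsto z$ is a bounded linear map from $\cX^s$ to $H^t(\Omega)$, and $\norm{(\eta,z)}_{L^\infty}\lesssim\abs U_*$. By \eqref{constitutive}, $G_0$ and $G_1$ vanish when $z=0$, and their linear parts at $(\eta,z)=0$ give \eqref{linear}. Lemma \ref{super} and the trace theorem thus prove both claims for the six Sobolev norms in $\cY^s$.

It remains to treat the $\dot H^{-1}$ seminorm. A direct computation gives
\[
g=J\nabla_\cA\cdot u=\nabla'\cdot(Ju')+\partial_n(u_n-x_nu'\cdot\nabla'\eta/b).
\]
Integrating in $x_n$ yields
\begin{equation}\label{flux}
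h-\int_0^bg\,dx_n=\gamma\partial_1\eta-\nabla'\cdot Q,\qquad\text{where }Q=J\int_0^bu'\,dx_n.
\end{equation}
This differs from \eqref{linflux} by the bilinear term $-b^{-1}\nabla'\cdot(\eta\int_0^bu'\,dx_n)$, whose $\dot H^{-1}$ seminorm is $\lesssim\norm\eta_{L^\infty}\norm u_{L^2}$. Both claims follow.
\end{proof}

\subsection{Differentiability of \texorpdfstring{$\cS$}{S}}
\begin{lemma}\label{mult}
For $0\le j\le s+1$,
\[
\norm{av}_{H^j(\Omega)}\lesssim(\norm a_{L^\infty}+\norm{\nabla a}_{H^s(\Omega)})\norm v_{H^j(\Omega)}.
\]
In particular, multiplication by $\eta$, $\nabla'\eta$, or $x_n\nabla'\eta$ has norm $\lesssim\norm\eta_{X^{s+5/2}}$ on these spaces.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. The others follow by induction from $\nabla(av)=a\nabla v+v\nabla a$ and \eqref{product}.
\end{proof}

\begin{lemma}\label{comp}
Let $t\in\{s,s+1\}$. The map $(F,\eta)\mapsto C_\eta F=F\circ\fF_\eta$ is $C^1$ from $H^{t+1}(\R^n)\times\{\eta\in X^{s+5/2}\mid\norm\eta_{L^\infty}<b/2\}$ to $H^t(\Omega)$. Moreover, $\norm{C_\eta F}_{H^t}\le C\norm F_{H^t}$ for $\eta$ in a bounded set.
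\end{lemma}

\begin{proof}
We claim that for $0\le j\le s+1$ the operators $C_\eta:H^j(\R^n)\to H^j(\Omega)$ are bounded, uniformly for bounded $\eta$, and that $C_\eta F$ is jointly continuous in $(F,\eta)$. For $j=0$, the bound follows by changing variables, since $J\ge1/2$. Continuity in $\eta$ is clear for $F\in C_c(\R^n)$, and joint continuity follows by density. The claim passes from $j$ to $j+1$ by Lemma \ref{mult} and the formula $\nabla C_\eta F=(\nabla\fF_\eta)^tC_\eta\nabla F$.

Now let $F\in H^{t+1}(\R^n)\subseteq C^1(\R^n)$. By the fundamental theorem of calculus,
\[
C_{\eta+\zeta}F-C_\eta F=\frac{x_n\zeta}{b}\int_0^1C_{\eta+\tau\zeta}\,\partial_nF\,d\tau.
\]
In view of the claim and Lemma \ref{mult}, this has two consequences. The partial derivative in $F$, which is $C_\eta$, is locally Lipschitz in $\eta$ as an operator from $H^{t+1}$ to $H^t$. The partial derivative in $\eta$ exists, equals $\zeta\mapsto b^{-1}x_n\zeta\,C_\eta\partial_nF$, and is continuous in $(F,\eta)$ in operator norm. Hence the map is $C^1$.
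\end{proof}

\begin{proposition}\label{S}
The map $(d,U)\mapsto\cS(d,\eta)$ is $C^1$ from $\cD^s\times\cB$ to $\cY^s$, and $\norm{\cS(d,\eta)}_{\cY^s}\le C\norm d_{\cD^s}$ for $U$ in a bounded subset of $\cB$.
\end{proposition}

\begin{proof}
The $g$, $l$, and $h$ components of $\cS$ vanish. The others are $C_\eta\mathfrak f+f\in H^s(\Omega)$ and the traces of $-(C_\eta\mathcal T+\mathcal ET)\cN$ and $C_\eta\mathfrak H+\mathcal EH$, which lie in $H^{s+1}(\Omega)$. Apply Lemmas \ref{mult} and \ref{comp}.
\end{proof}

Lemma \ref{mult} also lets us undo the flattening.

\begin{lemma}\label{transfer}
Every $U\in\cB$ has the properties in item (1) of Theorem \ref{main}, and $(w,\phi,q)=(u,\psi,p)\circ\fF_\eta^{-1}$ has the regularity stated in Theorem \ref{main2}. If $U$ solves \eqref{flat}, then $(w,\phi,q,\eta)$ solves \eqref{euler} classically.
\end{lemma}

\begin{proof}
Item (1) and the $C_b$ regularity follow from the Sobolev embedding, Lemma \ref{embed}, and the formulas for $\fF_\eta$ and $\fF_\eta^{-1}$. These formulas define Lipschitz maps on all of $\R^{n-1}\times[0,3b/2]$.

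Lemma \ref{super} shows that $\nabla(1/J)=-(\nabla'\eta,0)/(bJ^2)\in H^s(\Omega)$. By Lemma \ref{mult}, multiplication by $\cA$ is therefore bounded on $H^j(\Omega)$ for $0\le j\le s+1$. Now $v\mapsto v\circ\fF_\eta^{-1}$ maps $L^2(\Omega)$ to $L^2(\Omega_{b+\eta})$, and $\nabla(v\circ\fF_\eta^{-1})=(\cA\nabla v)\circ\fF_\eta^{-1}$. By induction it maps $H^j(\Omega)$ to $H^j(\Omega_{b+\eta})$ for $0\le j\le s+2$. The same formula converts \eqref{flat} into \eqref{euler}.
\end{proof}

\subsection{Uniqueness in a ball independent of the speed}\label{sec:unique}
The results above suffice for the implicit function theorem near each speed. The next two lemmas are needed only to show that one ball $\cO^s$ serves for all speeds.

\begin{lemma}\label{liouville}
There is $\rho>0$ such that the ball $\{\norm U_{\cX^s}\le\rho\}$ lies in $\cB$ and, for every $\gamma\ne0$, contains no solution of $\Xi(\gamma,U)=0$ other than $U=0$.
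\end{lemma}

\begin{proof}
By Lemma \ref{embed}, the ball lies in $\cB$ if $\rho\le1$ is small. Let $U$ be a solution in the ball, and let $(w,\phi,q,\eta)$ be the corresponding solution of \eqref{euler} with zero sources. Then $\abs\phi+\abs{\nabla\phi}+\abs{\nabla w}\lesssim\rho$ pointwise. Here and below, constants are independent of $\gamma$ and $\rho$. Every vector field to which we apply the divergence theorem is in $W^{1,1}$, by Lemma \ref{transfer}.

The field $w-\gamma e_1$ is solenoidal and tangent to both boundaries of $\Omega_{b+\eta}$, so the transport terms drop out of the energy identities. Testing the heat equation with $\phi$ gives $\int\Phi(\phi,\nabla\phi)\cdot\nabla\phi=0$. By \eqref{constitutive} and the Poincar\'e inequality $\norm\phi_{L^2}\le\frac{3b}2\norm{\partial_n\phi}_{L^2}$,
\[
\kappa\norm{\nabla\phi}_{L^2}^2=\int_{\Omega_{b+\eta}}(\Phi(\phi,\nabla\phi)+\kappa\nabla\phi)\cdot\nabla\phi\lesssim\rho\norm{\nabla\phi}_{L^2}^2.
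\]
So $\phi=0$ if $\rho$ is small. Testing the momentum equation with $w$ and using the boundary conditions then gives
\[
\frac12\int_{\Omega_{b+\eta}}\Gamma(0,\DD w):\DD w+\gamma\sigma(0)\int_{\R^{n-1}}\cH(\eta)\partial_1\eta+\fg\int_{\R^{n-1}}\nabla'\eta\cdot Q=0,
\]
where $Q=\int_0^{b+\eta}w'\,dx_n\in L^2(\R^{n-1})$ is the function in \eqref{flux}. The second integral equals $-\int\partial_1(\abs{\cN}-1)=0$. By \eqref{flux} we have $\nabla'\cdot Q=\gamma\partial_1\eta$, so the third equals
\[
\int i\xi\hat\eta\cdot\overline{\hat Q}\,d\xi=-\int\hat\eta\,\overline{i\xi\cdot\hat Q}\,d\xi=i\gamma\int\xi_1\abs{\hat\eta}^2\,d\xi.
\]
This is both real and imaginary, so it vanishes too. If $\rho$ is small, \eqref{constitutive} gives $\Gamma(0,\DD w):\DD w\ge\frac\mu2\abs{\DD w}^2$, and we conclude that $\DD w=0$.

Since $w=0$ on $\Sigma_0$, the equation $\partial_nw_n=0$ gives $w_n=0$, and then $\partial_nw'=-\nabla'w_n=0$ gives $w'=0$. Thus $\gamma\partial_1\eta=0$, and $\eta=0$ because $\eta$ vanishes at infinity. Finally $\nabla q=0$ and $q\in L^2$, so $q=0$.
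\end{proof}

\begin{lemma}\label{proper}
Let $\gamma\ne0$ and $(\gamma_j,d_j)\to(\gamma,0)$ in $\R\times\cD^s$. If $\norm{U_j}_{\cX^s}\le\rho$ and $\Xi(\gamma_j,U_j)=\cS(d_j,\eta_j)$, then $U_j\to0$ in $\cX^s$.
\end{lemma}

\begin{proof}
We first show that $\abs{U_j}_*\to0$. If not, then along a subsequence one of the derivatives occurring in $\abs{U_j}_*$ has modulus at least some fixed $\varepsilon>0$ at a point of $\overline\Omega$. Translating $U_j$ and $d_j$ horizontally preserves the equations and the norms, so we may assume that these points lie in $\{0\}\times[0,b]$. Along a further subsequence, $U_j$ converges weakly in $\cX^s$ to some $U$ with $\norm U_{\cX^s}\le\rho$. The derivatives occurring in $\abs{U_j}_*$ are bounded in $C^{0,1/4}$, so by the Arzel\`a-Ascoli theorem they converge to those of $U$ uniformly on compact subsets of $\overline\Omega$. In particular $U\ne0$. Since $d_j\to0$ uniformly, we may pass to the limit pointwise in \eqref{flat} and obtain $\Xi(\gamma,U)=0$. This contradicts Lemma \ref{liouville}.

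Now write
\[
\Upsilon_\gamma U_j=\cS(d_j,\eta_j)-\big(\Xi(\gamma_j,U_j)-\Upsilon_{\gamma_j}U_j\big)+(\Upsilon_\gamma-\Upsilon_{\gamma_j})U_j.
\]
By Proposition \ref{S} and \eqref{remainder}, the right side has $\cY^s$ norm at most $C(\norm{d_j}_{\cD^s}+\abs{U_j}_*+\abs{\gamma-\gamma_j})$, which tends to $0$. Theorem \ref{iso} gives $U_j\to0$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\cO^s=\{\norm U_{\cX^s}<\rho\}$, with $\rho$ from Lemma \ref{liouville}. Item (1) holds by Lemma \ref{transfer}.

Fix $\gamma_0\ne0$. By Propositions \ref{Xi} and \ref{S}, the map $(\gamma,d,U)\mapsto\Xi(\gamma,U)-\cS(d,\eta)$ is $C^1$ from $\R\times\cD^s\times\cO^s$ to $\cY^s$, and it vanishes at $(\gamma_0,0,0)$. Since $\cS(0,\eta)=0$, its derivative in $U$ at this point is $\Upsilon_{\gamma_0}$, which is an isomorphism by Theorem \ref{iso}. The implicit function theorem provides $\varepsilon\in(0,\rho)$ and an open neighborhood $\cU(\gamma_0)\subseteq(\R\setminus\{0\})\times\cD^s$ of $(\gamma_0,0)$ such that, for $(\gamma,d)\in\cU(\gamma_0)$, equation \eqref{abstract} has exactly one solution with $\norm U_{\cX^s}<\varepsilon$, and this solution is a $C^1$ function of $(\gamma,d)$. By Lemma \ref{proper}, we may shrink $\cU(\gamma_0)$ so that every solution in $\cO^s$ with $(\gamma,d)\in\cU(\gamma_0)$ has norm less than $\varepsilon$. The solution is then unique in $\cO^s$.

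Set $\cU^s=\bigcup_{\gamma_0\ne0}\cU(\gamma_0)$. Items (2) and (3) hold by construction. By uniqueness the local solution maps agree on overlaps, so they define a $C^1$ map on $\cU^s$. Since $C^1$ maps are locally Lipschitz, item (4) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{transfer} gives the regularity and the equations. The Lipschitz estimate is item (4) of Theorem \ref{main}.
\end{proof}

\end{document}
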